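# Cyclicity of the Jordan operad from the dual of a module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashuba and Mathieu proved that the free Jordan, special Jordan, Cohn and associative algebras give four "cyclic triples", and that the corresponding operads are cyclic. We give a short proof of the whole theorem from the definitions. The Jordan case reduces to the fact that the dual of a Jordan module is a Jordan module. The cyclic operad axioms reduce to the skew-symmetry of a bracket. The proof uses no Lie algebras and works in every characteristic other than 2.

## 1. The theorem

### Notation

Let $K$ be a field with $\operatorname{char}K\ne2$. Algebras need not have a unit. A Jordan algebra is a commutative algebra satisfying $a^2(ba)=(a^2b)a$. For a Jordan algebra $E$, put
$$\mathcal BE=\Lambda^2E\,/\operatorname{span}\{a\wedge a^2:a\in E\}.$$
Let $\operatorname{Inner}E$ be the span of the operators $\partial_{a,b}:z\mapsto a(zb)-(az)b$.

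For a vector space $V$ we consider four algebras:

- $J(V)$ is the free Jordan algebra on $V$.
- $T(V)$ is the free non-unital associative algebra on $V$. It carries the Jordan product $\frac12(ab+ba)$ and the involution $\sigma$ that reverses words.
- $SJ(V)$ is the Jordan subalgebra of $T(V)$ generated by $V$.
- $CJ(V)$ is the Jordan subalgebra of elements fixed by $\sigma$.

Each of these functors $F$ has a skew-symmetric bracket with values in a second functor $G$:

| $F$ | $G$ | $\{a,b\}$ |
|---|---|---|
| $J$ | $\mathcal BJ$ | class of $a\wedge b$ |
| $SJ$ | $[SJ,SJ]\cong\operatorname{Inner}SJ$ | $ab-ba$ |
| $CJ$ | $[CJ,CJ]\cong\operatorname{Inner}CJ$ | $ab-ba$ |
| $T$ | $[T,T]$ | $ab-ba$ |

The two identifications come from the identity $4\partial_{a,b}=\operatorname{ad}[a,b]$ in $T(V)$. They are bijective because no nonzero element of $T(V)$ commutes with $V$ if $\dim V\ge2$, and all commutators vanish if $\dim V\le1$.

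Cubic relations can be linearized over $K$. Indeed, if $c$ is cubic, then $c(a+b)-c(a-b)-2c(b)$ is twice the part of $c(a+b)$ linear in $b$, and this part can be polarized in $a$. Hence all the spaces above are graded by the degree in each generator.

For a new generator $x$, the *suspension* $\Sigma F(V)$ is the part of $F(Kx\oplus V)$ of degree one in $x$. The space $\Sigma G(V)$ is defined in the same way.

The operad $\mathcal F$ of $F$ consists of the spaces $\mathcal F(n)$, $n\geq 1$, of multilinear elements $p(x_1,\dots,x_n)$. The composition $p\circ_kq$ substitutes $q$ for the $k$-th argument of $p$. A *cyclic structure* [GK] extends the action of $\mathfrak S_n$ on $\mathcal F(n)$ to the group $\mathfrak S_{n+1}$ of permutations of $\{0,\dots,n\}$, subject to
$$1^*=1,\qquad (p\circ_kq)^*=p^*\circ_{k+1}q\quad(k<m),\qquad (p\circ_mq)^*=q^*\circ_1p^*. \tag{C}$$
Here $p\in\mathcal F(m)$, the element $1\in\mathcal F(1)$ is the identity operation, and $*$ is the action of the cycle $i\mapsto i+1$.

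### Statement

**Theorem A.** *Let $\operatorname{char}K\neq2$, and let $(F,G)$ be any of the four pairs in the table.*

*(a) For every $V$, the map*
$$\theta_F:\Sigma F(V)\otimes V\longrightarrow\Sigma G(V),\qquad m\otimes v\longmapsto\{m,v\},$$
*is bijective.*

*(b) The operad $\mathcal F$ is cyclic. The natural maps $\mathcal J\to\mathcal{SJ}\to\mathcal{CJ}\to\mathcal T$ preserve the cyclic structures.*

Part (a) is what it means in [KM] for the four triples to be cyclic.

### Previous proofs

In characteristic zero, Theorem A is the Cyclicity Theorem of Kashuba and Mathieu [KM, Theorem 1]. The hard case is (a) for $F=J$. Their proof of it has three stages.

1. Using theorems of Tits and of Allison and Gao, they show that $\mathfrak{sl}_2\otimes J(V)\oplus\mathcal BJ(V)$ is free in a certain category of Lie algebras.
2. They present its suspension as a module over the ordinary free Lie algebra on $\mathfrak{sl}_2\otimes V$.
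3. They apply the Schreier–Kurosh–Cohn theorem on submodules of free modules, and complete reducibility for $\mathfrak{sl}_2$.

They omit the verification of (C).

Dotsenko and Kashuba [DK, remark in §2.2] later gave a very short argument that $\mathcal J$ and $\mathcal{SJ}$ are cyclic. One inspects the Jordan identity in the free cyclic operad and finds that the $\mathfrak S_4$-module it generates is stable under $\mathfrak S_5$. The operad $\mathcal{SJ}$ inherits its structure from the associative operad. Their remark does not treat (a). That part is the one used in [KM] to compute inner derivations and to pass from homology to characters. I know of no proof of (a) for $J$ in the literature other than the original one.

### What is new

We prove (a) for $J$ by transposing $\theta_J$. Its bijectivity then becomes the universal property of $J(V)$, and all three stages above disappear. We deduce (b), including (C), for all four operads at once by adding two relations. This needs neither free cyclic operads nor a computation with $\mathfrak S_5$. The proof occupies §§2–3 and relies on no outside result. It also extends the theorem from characteristic zero to all odd characteristics.

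Some of the ingredients are old. The lemma in §2 is classical (see [J, Ch. II]), and we reprove it. Reading a cocycle as a derivation into a dual module is a standard device in Lie algebra cohomology and cyclic cohomology. We define the $\mathfrak S_{n+1}$-action through the kernel of the bracket, as [KM] does. Related ideas appear in [M] and [GK], and in Kontsevich's treatment of the Lie operad (see [CV]).

For completeness, §4 derives the second theorem of [KM] from Theorem A.

## 2. Proof of (a)

Let $A$ be a Jordan algebra. An *$A$-module* is a vector space $M$ with a linear map $A\to\operatorname{End}M$, $a\mapsto L_a$, such that the product
$$(a+m)(b+n)=ab+L_an+L_bm$$
makes $A\oplus M$ a Jordan algebra. This algebra is denoted $A\ltimes M$.

**Lemma.** *If $M$ is an $A$-module, then so is its dual $M^*$, with the transposed operators.*

*Proof.* Expand $u^2(wu)=(u^2w)u$ for $u=a+m$ and $w=b+n$. The terms in $n$ and the terms in $m$ show that $M$ is a module if and only if
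$$L_{a^2}L_a=L_aL_{a^2}, \tag{1}$$
$$L_{a^2}L_b+2L_{ab}L_a=L_{a^2b}+2L_aL_bL_a. \tag{2}$$
Transposition reverses products of operators, so we must show that (1) and (2) remain true when reversed. Equation (1) and the right side of (2) are unchanged by reversal. So is the left side of (2), because the linearization of (1) reads
$$L_{a^2}L_b+2L_{ab}L_a=L_bL_{a^2}+2L_aL_{ab}.\qquad\square$$

**The case $F=J$.** Let $A$ and $M$ be the parts of $J(Kx\oplus V)$ of degrees $0$ and $1$ in $x$. Then $M=\Sigma J(V)$, and the retraction $x\mapsto0$ shows that $A=J(V)$. The space $M$ is an $A$-module, since $A\ltimes M$ is the quotient of $J(Kx\oplus V)$ by the terms of degree at least $2$ in $x$. By the Lemma, $A\ltimes M^*$ is a Jordan algebra.

The part of $\Lambda^2J(Kx\oplus V)$ of degree one in $x$ is $M\otimes A$. For $u=a+m+(\text{higher terms in }x)$, the degree one part of $u\wedge u^2$ is $m\wedge a^2+2a\wedge am$. Therefore
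$$\Sigma\mathcal BJ(V)=(M\otimes A)\,/\operatorname{span}\{m\otimes a^2-2\,am\otimes a\}.$$
A linear form on this space is thus a linear map $\delta:A\to M^*$ with
$$\delta(a^2)=2a\cdot\delta(a).$$
This condition says that the map $a\mapsto a+\delta(a)$ from $A$ to $A\ltimes M^*$ preserves squares, that is, it is a homomorphism. The transpose of $\theta_J$ sends $\delta$ to its restriction
$$\delta|_V\in\operatorname{Hom}(V,M^*)=(M\otimes V)^*.$$

Let $\varphi:V\to M^*$ be linear. Since $A$ is free, $v\mapsto v+\varphi(v)$ extends uniquely to a homomorphism $A\to A\ltimes M^*$. Its $A$-component is an endomorphism fixing $V$, hence the identity. So $\varphi$ is the restriction of exactly one $\delta$. The transpose of $\theta_J$ is therefore bijective, and so is $\theta_J$.

**The case $F=T$.** Choose a basis of $V$. For a word $v_1\cdots v_n$ in this basis, with $n\geq0$, put
$$e_k=v_{k+1}\cdots v_n\,x\,v_1\cdots v_k\qquad(0\le k\le n).$$
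As the word and $k$ vary, the $e_k$ form a basis of $\Sigma T(V)$. The elements
$$v_{k+1}\cdots v_n\,x\,v_1\cdots v_{k-1}\otimes v_k\qquad(1\le k\le n)$$
form a basis of $\Sigma T(V)\otimes V$, and $\theta_T$ sends them to the linearly independent elements $e_k-e_{k-1}$. These span $\Sigma[T,T](V)$, because a commutator of two words, of total degree one in $x$, has the form $e_i-e_j$.

**The case $F=SJ$.** The map $\theta_{SJ}$ is injective, being a restriction of $\theta_T$. Since $[a,a^2]=0$ in $T$, the surjection $J\to SJ$ induces a graded surjection $\mathcal BJ\to[SJ,SJ]$ that respects brackets. As $\theta_J$ is surjective, so is $\theta_{SJ}$.

**The case $F=CJ$.** We have $\sigma[m,v]=-[\sigma m,v]$. Hence $\theta_T$ maps $\Sigma CJ(V)\otimes V$ bijectively onto the space of $\sigma$-skew elements of $\Sigma[T,T](V)$. The space $\Sigma[CJ,CJ](V)$ contains this image and consists of skew elements, so it equals the image. $\square$

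## 3. Proof of (b)

Fix one of the four pairs. Call a tensor $\sum_{i=0}^np_i\otimes x_i$ a *relation* in $x_0,\dots,x_n$ if each $p_i$ is an element of $F$ multilinear in the variables other than $x_i$, and
$$\sum_{i=0}^n\{p_i,x_i\}=0\quad\text{in }G.$$
Apply (a) with $x=x_0$ and $V=\operatorname{span}(x_1,\dots,x_n)$. Since $\theta_F$ preserves multidegrees, each $p\in\mathcal F(n)$ is the coefficient $p_0$ of exactly one relation, namely
$$p\otimes x_0-\theta_F^{-1}\{p,x_0\}.$$

So $\mathcal F(n)$ is identified with the space of relations, on which $\mathfrak S_{n+1}$ acts by permuting the variables. This extends the action of $\mathfrak S_n$. The element $p^*$ is read off from the coefficient of the last variable:
$$p_n=p^*(x_0,\dots,x_{n-1}). \tag{3}$$
The maps $J\to SJ\to CJ\to T$ send relations to relations, so the maps of operads are $\mathfrak S_{n+1}$-equivariant.

It remains to check (C). The identity $\{x_1,x_0\}+\{x_0,x_1\}=0$ gives $1^*=1$. Now take the relations of $p\in\mathcal F(m)$ and $q\in\mathcal F(n)$ in disjoint sets of variables:
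$$\sum_{i=0}^m\{p_i,x_i\}=0,\qquad\sum_{j=0}^n\{q_j,y_j\}=0.$$
These equations remain true when elements of $F$ are substituted for the variables. For $J$ this holds because $\mathcal B$ is a functor, and in the other cases they are identities in $T$.

Fix $1\le k\le m$. Substitute $x_k=q_0$ in the first equation and $y_0=p_k$ in the second, and add. The terms $\{p_k,q_0\}$ and $\{q_0,p_k\}$ cancel, leaving
$$\sum_{i\ne k}\{\,p_i|_{x_k=q_0},\,x_i\}+\sum_{j\ne0}\{\,q_j|_{y_0=p_k},\,y_j\}=0.$$
This is a relation in $x_0,\dots,x_{k-1},y_1,\dots,y_n,x_{k+1},\dots,x_m$, and the coefficient of $x_0$ is $p\circ_kq$. By (3), the coefficient of the last variable gives $(p\circ_kq)^*$.

- If $k<m$, the last variable is $x_m$. Its coefficient is $p^*(x_0,\dots,x_{k-1},q_0,x_{k+1},\dots,x_{m-1})$, which is $p^*\circ_{k+1}q$.
- If $k=m$, the last variable is $y_n$. Its coefficient is $q^*\bigl(p^*(x_0,\dots,x_{m-1}),y_1,\dots,y_{n-1}\bigr)$, which is $q^*\circ_1p^*$.

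This proves (C) and completes the proof of Theorem A. $\square$

In particular, the special identities $\ker(\mathcal J(n)\to\mathcal{SJ}(n))$ and the missing tetrads $\mathcal{CJ}(n)/\mathcal{SJ}(n)$ are $\mathfrak S_{n+1}$-modules in every characteristic other than 2.

## 4. The application to characters

This section is not used in the proof of Theorem A. It shows that [KM, Theorem 2] also needs neither free Lie algebras nor the Schreier–Kurosh–Cohn theorem. The deduction follows the plan of [KM].

Let $\operatorname{char}K=0$ and $\dim V<\infty$. The statement concerns the Tits–Allison–Gao Lie algebra [AG]
$$\mathfrak g(V)=\mathfrak{sl}_2\otimes J(V)\ \oplus\ \mathcal BJ(V).$$
Its bracket satisfies
$$[\xi\otimes a,\eta\otimes b]=[\xi,\eta]\otimes ab+\kappa(\xi,\eta)\{a,b\},$$
where $\kappa$ is half the Killing form. The element $\{a,b\}$ acts on both summands through the derivation $\partial_{a,b}$. This Lie algebra is positively graded with finite-dimensional pieces. The algebra $\mathfrak{sl}_2$ acts on it by derivations, trivially on $\mathcal BJ(V)$.

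Characters of $GL(V)\times PSL_2$ are treated as formal series graded by degree, and $L$ denotes the adjoint character of $PSL_2$. We write $[X:1]$ and $[X:L]$ for the multiplicities of the trivial and adjoint modules in $X$. These are $GL(V)$-characters. For characters without constant term, put $\lambda(\operatorname{ch}U)=\sum_k(-1)^k\operatorname{ch}\Lambda^kU$, and extend $\lambda$ to virtual characters by $\lambda(X+Y)=\lambda(X)\lambda(Y)$.

The equations
$$[\lambda(aL+b):1]=1,\qquad[\lambda(aL+b):L]=-\operatorname{ch}V \tag{4}$$
have a unique solution in virtual $GL(V)$-characters $a,b$ without constant term. Indeed, the degree $n$ part of $\lambda(aL+b)$ is $-a_nL-b_n$ plus terms determined by lower degrees.

**Theorem B** ([KM, Theorem 2]). *Let $W=Kx\oplus V$. If $H_k(\mathfrak g(W))^{\mathfrak{sl}_2}=0$ for all $k>0$, then the solution of (4) is $a=\operatorname{ch}J(V)$, $b=\operatorname{ch}\operatorname{Inner}J(V)$.*

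*Proof.* **Step 1: $\operatorname{ch}J(V)$ and $\operatorname{ch}\mathcal BJ(V)$ solve (4).** Put $X=\lambda(\operatorname{ch}\mathfrak g(V))$ and $\mu=\operatorname{ch}\Sigma J(V)$, and let $s$ record the degree in $x$. Theorem A(a) gives $\operatorname{ch}\Sigma\mathfrak g(V)=\mu\,(L+\operatorname{ch}V)$. Hence
$$\lambda(\operatorname{ch}\mathfrak g(W))\equiv X\bigl(1-s\mu\,(L+\operatorname{ch}V)\bigr)\pmod{s^2}.$$
The trivial multiplicity of the left side is the graded Euler characteristic of $H_*(\mathfrak g(W))^{\mathfrak{sl}_2}$, which is $1$. Since $[XL:1]=[X:L]$, we obtain
$$[X:1]=1,\qquad\mu\,\bigl([X:L]+\operatorname{ch}V\bigr)=0.$$
The series $\mu$ has constant term $1$, so it is invertible. This gives (4).

**Step 2: the surjection $\mathcal BJ(V)\to\operatorname{Inner}J(V)$ is injective.** Let $\mathfrak g^\vee$ be the graded dual of $\mathfrak g(V)$, and let $C=(\Lambda\mathfrak g^\vee)^{\mathfrak{sl}_2}$ with the Chevalley–Eilenberg differential $d$. Since $\mathfrak g(V)$ is a retract of $\mathfrak g(W)$, the hypothesis makes $C$ exact in positive degrees.

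Suppose that $z\neq0$ lies in the kernel. Then $z$ is central and $\mathfrak{sl}_2$-invariant. So contraction with $z$ is an odd derivation $\iota$ of $C$ with $\iota^2=0$ and $\iota d=-d\iota$. Choose $\alpha\in C^1$ with $\iota\alpha=1$, and put $\omega=d\alpha$. Then $\iota\omega=0$. Also $\omega$ is nilpotent, since it involves only finitely many exterior generators.

There is therefore a least $k\geq0$ such that $\omega^k=d\beta$ for some $\beta\in C^{2k-1}$ with $\iota\beta=0$. We have $k\ge1$, since $1$ is not a coboundary. The cochain $\alpha\omega^{k-1}-\beta$ is closed and has positive degree, so it equals $d\gamma$ for some $\gamma\in C^{2k-2}$. Applying $\iota$ gives $\omega^{k-1}=d(-\iota\gamma)$. As $\iota^2=0$, this contradicts the minimality of $k$. $\square$

Dotsenko and Hentzel [DH] found that the conclusion of Theorem B fails for $\dim V=2$, in degree 19. Combined with their computation, Theorem B shows that the homology vanishing fails for three generators.
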